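\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\intv}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{req}[theo]{Remark}
\numberwithin{equation}{section}

\title{\textbf{A short proof of the independence of all Diophantine exponents of a linear subspace}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
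A subspace of dimension $d$ of $\R^n$ has $d(n-d)$ exponents of approximation by rational subspaces. Guillot proved that certain subfamilies of these exponents satisfy no smooth relation. We give a short elementary proof, which applies to the whole family for all $d$ and $n$. The exponents are prescribed simultaneously on the graph of a single lacunary series of matrices.
\end{abstract}

\section{Introduction}

The approximation of real subspaces by rational subspaces was first studied systematically by Schmidt \cite{Schmidt}. We recall the setting, in the notation of \cite{Guillot}. Integers $1\le d<n$ are fixed throughout.

Let $\RR_n(e)$ be the set of $e$-dimensional subspaces of $\R^n$ spanned by vectors of $\Q^n$. The height $H(B)$ of $B\in\RR_n(e)$ is the Euclidean norm of its primitive integer Pl\"ucker vector, which is the exterior product of a basis of $B\cap\Z^n$. Only finitely many $B$ have height below a given bound.

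If $\dim A=d$ and $\dim B=e$, let $\omega_1(A,B)\le\dots\le\omega_{\min(d,e)}(A,B)$ be the sines of the principal angles between $A$ and $B$. The first $g=\max(0,d+e-n)$ of them always vanish. Let $e\in\intv{1}{n-1}$ and $j\in\intv{1}{\min(d,e)-g}$. The subspace $A$ is called $(e,j)$-irrational if $\omega_{j+g}(A,B)\ne0$, or equivalently $\dim(A\cap B)<j+g$, for every $B\in\RR_n(e)$. We write $\II_n(d)$ for the set of $d$-dimensional subspaces that are $(e,j)$-irrational for all these pairs $(e,j)$.

\begin{defi}
For an $(e,j)$-irrational subspace $A$, the exponent $\mu_n(A|e)_j$ is the supremum of the $\mu>0$ for which
\[ \omega_{j+g}(A,B)\le H(B)^{-\mu} \]
has infinitely many solutions $B\in\RR_n(e)$.
\end{defi}

For $d=1$, Roy \cite{Roy} showed that the inequalities of Schmidt \cite{Schmidt} and Laurent \cite{Laurent} describe the joint spectrum of these exponents. For general $d$, the values of a single exponent attached to the last angle were studied by Joseph \cite{Joseph} and determined by de Saxc\'e \cite{Saxce}. Joint spectra for $d>1$ were taken up by Guillot \cite{These,Guillot,Last}. He calls functions $\varphi_1,\dots,\varphi_s$ with values in $\R\cup\{+\infty\}$ \emph{smoothly independent} if no submersion $\R^s\to\R$ vanishes at all finite values of $(\varphi_1,\dots,\varphi_s)$. His main results \cite[Theorems 1.4, 1.5 and 1.6]{Guillot} establish this property for three families of $n-d$ exponents:
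\begin{itemize}
\item those of the first angle $\omega_1$, for $1\le e\le n-d$;
\item those of the last angle $\omega_{\min(d,e)}$, for $1\le e\le n-d$, when $d$ divides $n$;
\item those of the last angle $\omega_d$, for $d\le e\le n-1$, when $d$ divides $n$.
\end{itemize}
The following theorem contains all three statements and needs no divisibility assumption. It also proves the conjecture of \cite[\S1.4.1]{These} that the full family is algebraically independent over $\R$.

\begin{theo}\label{theo_indep}
The image of $\II_n(d)$ under $A\mapsto(\mu_n(A|e)_j)_{e,j}$ contains a non-empty open subset of $\R^{d(n-d)}$. Hence the functions $\mu_n(\cdot|e)_j$, and any subfamily of them, are smoothly independent on $\II_n(d)$.
\end{theo}

The proof rests on indexing the exponents by rectangles. Put $c=n-d$. We call the elements of $\TT=\intv{1}{c}\times\intv{1}{d}$ \emph{types}, and order them by $(r,k)\le(r',k')$ if $r\le r'$ and $k\le k'$. The formulas
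\[ e=c+k-r,\qquad j=\min(r,k) \]
give a bijection from $\TT$ onto the set of pairs $(e,j)$ above, and $j+g=k$. For $R=(r,k)$ we write $\mu_R(A)=\mu_n(A|e)_j$. This exponent thus concerns $\omega_k(A,B)$ with $\dim B=c+k-r$.

\begin{theo}\label{theo_main}
Let $C=(2^{d(n-d)}+1)^5$. Let $(\lambda_R)_{R\in\TT}$ be real numbers such that
\begin{equation}\label{hyp}
\lambda_R\ge C\quad\text{for all }R,\qquad\qquad \lambda_R\ge C\lambda_S\quad\text{whenever }R<S.
\end{equation}
Then there is $A\in\II_n(d)$ with $\mu_R(A)=\lambda_R$ for all $R\in\TT$.
\end{theo}

The subspace $A$ is the graph of the sum of a lacunary series of $c\times d$ matrices. To create a good approximation of type $(r,k)$, we erase the upper left $r\times k$ block from many consecutive terms. Conversely, a good approximation gives integer polynomials that are small at the sum. Liouville's argument shows that they vanish on a whole affine space of matrices, and linear algebra then identifies the approximation. No induction on $d$, algebraically independent entries or equidistribution theorem is needed, and rough bounds for heights suffice.

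Lacunary series were already used for this problem in \cite{Joseph,Guillot,Last}, and approximating subspaces spanned by truncated columns and coordinate vectors appear in \cite{Guillot,Last}. What we add is the erasure of rectangular blocks, combined with Lemma~\ref{lem_rigid} and Kronecker's classical substitution.

\medskip
Guillot deduces his independence results from two constructions. We do not need them, but we recover both for completeness. The first, \cite[Theorem 1.7]{Guillot}, is a special case of Theorem~\ref{theo_main}.

\begin{cor}\label{cor_first}
There is an explicit constant $C_d$ such that, for all real $\gamma_1,\dots,\gamma_{n-d}\ge C_d$, some $A\in\II_n(d)$ satisfies
\[ \mu_n(A|e)_1=\max_{0\le i\le n-d-e}\gamma_{i+1}\cdots\gamma_{i+e}\qquad(1\le e\le n-d). \]
\end{cor}

We obtain $C_d=C^d$. The constant in Guillot's proof also depends on $n$ when $d\geq2$, and it is smaller than ours for small $d$. His second construction, \cite[Theorem 1.8]{Guillot}, is contained in the next statement (see Remark~\ref{req_hyp}).

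\begin{theo}\label{theo_lines}
Let $n=(m+1)d$, and let $\beta_{i,\ell}\ge9$ be real numbers for $i\in\intv1d$ and $\ell\in\intv1m$. For $v\in\intv1m$ put $K_{i,v}=\max_{0\le\ell\le m-v}\beta_{i,\ell+1}\cdots\beta_{i,\ell+v}$. Suppose that in the list
\begin{equation}\label{list}
K_{1,1},\dots,K_{d,1},\ K_{1,2},\dots,K_{d,2},\ \dots,\ K_{1,m},\dots,K_{d,m}
\end{equation}
each term is at least $4$ times the previous one. Call $(e,k)$ admissible if $e\in\intv1{n-1}$, $k\in\intv{1+g}{\min(d,e)}$ and $e<k(m+1)$. For such a pair write $e=kv+u$ with $0\le u<k$, and set $v_h=v+1$ for $1\le h\le u$ and $v_h=v$ for $u<h\le k$. Then there is a subspace $A$ of dimension $d$ which, for every admissible pair, is $(e,k-g)$-irrational and satisfies
\begin{equation}\label{defK}
\mu_n(A|e)_{k-g}=\Bigg(\sum_{h\,:\,v_h\le m}\frac1{K_{h+d-k,v_h}}\Bigg)^{-1}.
\end{equation}
\end{theo}

Section~\ref{sect_tools} contains two lemmas of linear algebra. Theorem~\ref{theo_main} is proved in Section~\ref{sect_constr}, and Theorem~\ref{theo_indep} and Corollary~\ref{cor_first} follow in a few lines in Section~\ref{sect_indep}. Section~\ref{sect_lines}, on which nothing else depends, proves Theorem~\ref{theo_lines}.

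\section{Tools}\label{sect_tools}

In Sections~\ref{sect_tools} and~\ref{sect_constr}, the constants implied by $\ll$ and $\asymp$ depend only on $n$.

We use the standard description of principal angles by singular values. Let $\pi$ be the orthogonal projection onto $B^\perp$. The $d$ singular values of $\pi|_A$ are the $\omega_k(A,B)$, completed by $1$'s if $d>e$. The min-max principle therefore gives
\begin{equation}\label{minmax}
\omega_k(A,B)=\min_{\substack{F\subset A\\ \dim F=k}}\ \max_{\substack{y\in F\\ \|y\|=1}}\dist(y,B).
\end{equation}
Moreover, the product of the $s=d-k+1$ largest singular values is at most $\omega_k(A,B)$. So if $w$ is the exterior product of a basis of $B$ and $y_1,\dots,y_s\in A$, then
\begin{equation}\label{wedge}
\|w\wedge y_1\wedge\dots\wedge y_s\|=\|w\|\,\|\pi y_1\wedge\dots\wedge\pi y_s\|\le\omega_k(A,B)\,\|w\|\,\|y_1\|\cdots\|y_s\|.
\end{equation}

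For a real $c\times d$ matrix $Z$, let $A_Z=\{(x,Zx):x\in\R^d\}$ be its graph. The columns $Y_1(Z),\dots,Y_d(Z)$ of $\binom{I_d}{Z}$ form a basis of $A_Z$. Let $f_1,\dots,f_c$ be the last $c$ vectors of the canonical basis of $\R^n$. For $R=(r,k)\in\TT$, let $V_R$ be the space of $c\times d$ matrices whose upper left $r\times k$ block is zero, and put
\begin{equation}\label{defB}
B_R(Z)=\Span\big(Y_1(Z),\dots,Y_k(Z),f_{r+1},\dots,f_c\big).
\end{equation}
This subspace has dimension $c+k-r$ and depends only on $Z$ modulo $V_R$. We also allow the empty block $0=(0,0)$. It is smaller than every type, and $V_0$ is the space of all $c\times d$ matrices.

\begin{lem}\label{lem_poly}
Let $(r,k)\in\TT$ and $B\in\RR_n(c+k-r)$. There is a set $\PP$ of polynomials in the entries of $Z$, of degree at most $1$ in each entry and with integer coefficients $\ll H(B)$, such that:
\begin{enumerate}
\item[(i)] if all $P\in\PP$ vanish at $Z$, then $\dim(A_Z\cap B)\ge k$;
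\item[(ii)] if $Z$ has entries in $[0,1]$, then $|P(Z)|\ll H(B)\,\omega_k(A_Z,B)$ for all $P\in\PP$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be the primitive Pl\"ucker vector of $B$ and $s=d-k+1$. Take for $\PP$ the coordinates of the products $w\wedge Y_{j_1}(Z)\wedge\dots\wedge Y_{j_s}(Z)$ with $j_1<\dots<j_s$. If they all vanish, then $\pi|_{A_Z}$ has rank at most $d-k$, which gives (i). Assertion (ii) follows from \eqref{wedge}.
\end{proof}

The condition $\dim(A\cap B)\ge k$ on $A$ defines a Schubert variety whose Young diagram is an $r\times k$ rectangle. The next lemma is a form of the classical fact that inclusions of Schubert varieties are governed by inclusions of diagrams. We prove it directly.

\begin{lem}\label{lem_rigid}
Let $R=(r,k)\in\TT$, $S\in\TT\cup\{0\}$, and let $B$ be a subspace of dimension $c+k-r$. Suppose that $\dim(A_Z\cap B)\ge k$ for all $Z$ in an affine space $Z_0+V_S$. Then $R\le S$, and if $R=S$ then $B=B_R(Z_0)$.
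\end{lem}

\begin{proof}
Choose $Z\in Z_0+V_S$ for which $F=A_Z\cap B$ has minimal dimension. The space $W=A_Z+B$ has codimension $r-k+\dim F\ge r$. Let $x_j$ be the $j$-th coordinate function on $\R^n$, and put
\[ I=\{i\in\intv1c: f_i\notin W\},\qquad J=\{j\in\intv1d: x_j|_F\neq0\}. \]
The $f_i$ with $i\in I$ span $\R^n/W$, so $\#I\ge r$. The span of the $Y_j(Z)$ with $j\in J$ contains $F$, so $\#J\ge k$.

Let $(i,j)\in I\times J$, and let $E_{ij}$ be the corresponding matrix unit. The vectors of $A_{Z+E_{ij}}$ are the $y+x_j(y)f_i$ with $y\in A_Z$. If such a vector lies in $B$, then $x_j(y)f_i\in W$, so $x_j(y)=0$. Hence
\[ A_{Z+E_{ij}}\cap B\subset F\cap\ker x_j\subsetneq F. \]
By minimality $E_{ij}\notin V_S$, that is, $(i,j)\le S$. Therefore $R\le(\max I,\max J)\le S$.

If $R=S$, then $J=\intv1k$, so $F$ is spanned by $Y_1(Z),\dots,Y_k(Z)$ and these vectors lie in $B$. By semicontinuity of the rank, the minimizing matrices form an open subset of $Z_0+V_S$. Thus $B$ also contains $Y_1(Z+tE_{i1})=Y_1(Z)+tf_i$ for $i>r$ and small $t$. It follows that $B\supset B_R(Z)=B_R(Z_0)$, and the dimensions agree.
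\end{proof}

\section{Construction of a subspace with prescribed exponents}\label{sect_constr}

We now prove Theorem~\ref{theo_main}. Put $D=2^{cd}-1$ and $L=D+2$, so that $C=L^5$.

\subsection{Construction of the subspace \texorpdfstring{$A$}{A}}

Let $T(t)$ be a $c\times d$ matrix whose entries are $t,t^2,t^4,\dots,t^{2^{cd-1}}$, with $t$ in position $(1,1)$. The product of all the entries is $t^D$, and distinct sets of entries have distinct products. For $S\in\TT\cup\{0\}$, let $T_S(t)\in V_S$ be obtained from $T(t)$ by replacing the block $S$ with zeros.

We shall choose blocks $S_N\in\TT\cup\{0\}$ and powers of two $q_N$, starting with $S_0=0$ and $q_0=2$, such that
\begin{equation}\label{growth}
q_N^L\le q_{N+1}\le q_N^{L^2}.
\end{equation}
We then set
\[ X_N=\sum_{s=0}^N T_{S_s}(1/q_s),\qquad X=\lim_{N\to\infty}X_N,\qquad A=A_X. \]
These matrices have entries in $[0,1]$, and $\|X-X_N\|\ll 1/q_{N+1}$. In the position where $T(t)$ has the entry $t^{2^\nu}$, the denominator of $X_N$ divides $q_N^{2^\nu}$. Hence
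\begin{equation}\label{denom}
\text{every product of entries of $X_N$ in distinct positions lies in }q_N^{-D}\Z.
\end{equation}
For every type $R$ and every index $a$ with $S_a=0$, we have
\begin{equation}\label{height}
q_a\le H(B_R(X_a))\ll q_a^D.
\end{equation}
Indeed, let $w$ be the exterior product of the basis \eqref{defB} of $B_R(X_a)$. Then $\|w\|\ll1$, and $q_a^Dw$ is integral by \eqref{denom}. This gives the upper bound. Two coordinates of $w$ are $\pm1$ and $\pm(X_a)_{11}$, and the latter has denominator exactly $q_a$. This gives the lower bound.

The $S_N$ and $q_N$ are chosen in successive \emph{stages}. Each stage has a type, and we let every type occur infinitely often. Suppose that the sequences are defined up to an index $a$ with $S_a=0$, and that the next type is $R$. Let $Q$ be the power of two with
\[ H(B_R(X_a))^{\lambda_R}\le Q<2H(B_R(X_a))^{\lambda_R}. \]
Let $b$ be the largest integer with $q_a^{L^{b-a}}\le Q$. By \eqref{height} we have $Q\geq q_a^L$, so $b>a$. The stage $(a,b)$ consists in setting
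\[ S_N=R,\quad q_N=q_{N-1}^L\quad\text{for }a<N<b,\qquad\qquad S_b=0,\quad q_b=Q. \]
Condition \eqref{growth} holds by the choice of $b$, and the next stage starts at $b$. The block $R$ of $X_N$ does not change before the end of the stage, so
\begin{equation}\label{frozen}
B_R(X_N)=B_R(X_a)\qquad(a\le N<b).
\end{equation}

\subsection{Lower bound on the exponents}

\begin{lem}\label{lem_angle}
For every stage $(a,b)$ of type $R=(r,k)$, the subspace $B=B_R(X_a)$ satisfies
\[ \omega_k(A,B)\asymp 1/q_b\asymp H(B)^{-\lambda_R}. \]
\end{lem}

\begin{proof}
The second estimate is the choice of $q_b$. By \eqref{frozen}, $B$ contains $Y_j(X_{b-1})$ for $j\le k$. So \eqref{minmax} with $F=\Span(Y_1(X),\dots,Y_k(X))$ gives $\omega_k(A,B)\ll\|X-X_{b-1}\|\ll1/q_b$.

Conversely, let $w$ be the exterior product of the basis \eqref{defB} of $B$. Modulo $f_2,\dots,f_c$ we have $Y_1(X)-Y_1(X_a)\equiv(X-X_a)_{11}f_1$. Therefore
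\[ \big\|w\wedge Y_1(X)\wedge Y_{k+1}(X)\wedge\dots\wedge Y_d(X)\wedge f_2\wedge\dots\wedge f_r\big\|=(X-X_a)_{11}\ge1/q_b. \]
The left-hand side is $\ll\omega_k(A,B)$ by \eqref{wedge}.
\end{proof}

\subsection{Best approximations of \texorpdfstring{$A$}{A} and conclusion}

\begin{lem}\label{lem_best}
Let $N$ be large enough in terms of $n$. Let $R=(r,k)\in\TT$ and $B\in\RR_n(c+k-r)$ satisfy
\[ H(B)\le q_{N-1}\qquad\text{and}\qquad\omega_k(A,B)<q_N^{-L}. \]
Then $R\le S_N$, and if $R=S_N$ then $B=B_R(X_{N-1})$.
\end{lem}

\begin{proof}
Let $P$ be one of the polynomials of Lemma~\ref{lem_poly}. We have
\[ |P(X_N)|\ll|P(X)|+H(B)\|X-X_N\|\ll H(B)\,q_N^{-L}\le q_N^{-D-1}. \]
Since $q_N^DP(X_N)$ is an integer by \eqref{denom}, it is zero for large $N$. Thus $1/q_N$ is a root of
\[ \Phi(t)=q_{N-1}^D\,P\big(X_{N-1}+T_{S_N}(t)\big). \]
By \eqref{denom} again, $\Phi$ has integer coefficients. They are $\ll q_{N-1}^DH(B)\le q_{N-1}^{L-1}$, hence smaller than $q_N$ in absolute value for large $N$. But the leading coefficient of a non-zero integer polynomial with root $1/q_N$ is divisible by $q_N$. So $\Phi=0$.

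The polynomial $Z\mapsto P(X_{N-1}+Z)$ on $V_{S_N}$ has degree at most $1$ in each variable. The substitution $Z=T_{S_N}(t)$ therefore sends its monomials to distinct powers of $t$, and so this polynomial is zero as well. By Lemma~\ref{lem_poly}(i), $\dim(A_Z\cap B)\ge k$ for all $Z\in X_{N-1}+V_{S_N}$, and Lemma~\ref{lem_rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
Fix $R=(r,k)\in\TT$. Let $B\in\RR_n(c+k-r)$ and $H=H(B)$. At the end $b$ of a stage we have $S_b=0$, so $R\le S_b$ fails. Lemma~\ref{lem_best} thus gives
\begin{equation}\label{end}
\omega_k(A,B)\ge q_b^{-L}\qquad\text{if $b$ is large, ends a stage, and $H\le q_{b-1}$.}
\end{equation}
In particular $\omega_k(A,B)$ never vanishes, so $A\in\II_n(d)$. The subspaces of Lemma~\ref{lem_angle} have unbounded height by \eqref{height}, so $\mu_R(A)\ge\lambda_R$.

For the reverse inequality, suppose that $H$ is large and that $\omega_k(A,B)<H^{-\lambda_R}$. Choose $N$ with $q_{N-2}<H\le q_{N-1}$. By \eqref{growth} we have $q_N^L\le H^{L^5}\le H^{\lambda_R}$, so Lemma~\ref{lem_best} gives $R\le S_N$. Hence $a<N<b$ for a stage $(a,b)$ of type $S=S_N\ge R$, and $a$ tends to infinity with $H$.

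Assume that $R<S$. By \eqref{height} we have $q_b\le q_a^{L\lambda_S}$, and by \eqref{growth} we have $q_a\le q_{N-1}\le H^{L^2}$. So \eqref{end} and \eqref{hyp} yield
\[ \omega_k(A,B)\ge q_b^{-L}\ge H^{-L^4\lambda_S}\ge H^{-\lambda_R}, \]
a contradiction. Thus $R=S$, and $B=B_R(X_{N-1})=B_R(X_a)$ by Lemma~\ref{lem_best} and \eqref{frozen}. Lemma~\ref{lem_angle} then gives $\omega_k(A,B)\gg H^{-\lambda_R}$.

This last bound therefore holds for every $B$ of large height, and $\mu_R(A)\le\lambda_R$.
\end{proof}

\section{Smooth independence of the exponents}\label{sect_indep}

\begin{proof}[Proof of Theorem~\ref{theo_indep}]
The points of $\R^{\TT}$ that satisfy \eqref{hyp} with strict inequalities form an open set. It is non-empty, since it contains the point $\lambda_{(r,k)}=(2C)^{n+1-r-k}$. By Theorem~\ref{theo_main} it lies in the image of $\II_n(d)$. Its projection to any subset of the coordinates is also open, and neither a submersion nor a non-zero polynomial can vanish on a non-empty open set.
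\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_first}]
Take $C_d=C^d$, and let $\Gamma_e$ be the maximum in the statement. Extending an optimal product by one factor shows that $\Gamma_{e+1}\ge C\,\Gamma_e$. Also $\Gamma_e\ge C^{de}\ge C^{d+e-1}$, that is, $\Gamma_{c+1-r}\ge C^{n-r}$. Hence the numbers
\[ \lambda_{(r,1)}=\Gamma_{c+1-r},\qquad \lambda_{(r,k)}=C^{n+1-r-k}\quad(k\ge2) \]
satisfy \eqref{hyp}. Since $\mu_{(r,1)}(A)=\mu_n(A|c+1-r)_1$, Theorem~\ref{theo_main} gives the result.
\end{proof}

\section{Diophantine exponents of a direct sum of lines}\label{sect_lines}

We finally prove Theorem~\ref{theo_lines}. Here the strategy is that of \cite[Sections 3, 4 and 6]{Guillot}, from which we take the lacunary lines, the approximating subspaces and the integrality argument. There are two shortcuts. Adjustable gaps replace the use of equidistribution, and a single projection replaces the inductive study of direct sums. Implied constants now depend on $n$ and the $\beta_{i,\ell}$.

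\subsection{Construction of the subspace \texorpdfstring{$A$}{A}}

Consider real numbers $\alpha_N$ with $\alpha_0=1$ and $\alpha_{N+1}\ge3\alpha_N$, and put $q_N=2^{\lfloor\alpha_N\rfloor}$. Let $f_1,\dots,f_m$ now be the last $m$ canonical basis vectors of $\R^{m+1}$, with indices read modulo $m$. Define
\[ y_N=(1,0,\dots,0)+\sum_{s=0}^N\frac{f_s}{q_s},\qquad y=\lim_{N\to\infty}y_N. \]
For $1\le v\le m+1$, the subspace
\[ B_{N,v}=\Span(y_N,\dots,y_{N+v-1})=\Span(y_N,f_{N+1},\dots,f_{N+v-1}) \]
has dimension $v$. For $v=m+1$ it is $\R^{m+1}$, and for $v\le m$ we have
\begin{equation}\label{line}
H(B_{N,v})\asymp2^{\alpha_N},\qquad\dist(y,B_{N,v})\asymp2^{-\alpha_{N+v}}.
\end{equation}
To see this, erase the coordinates along $f_{N+1},\dots,f_{N+v-1}$, and call $y'$ and $y_N'$ the images of $y$ and $y_N$. The two quantities become $H(\R y'_N)$ and $\dist(y',\R y'_N)$, and the coordinates along $f_N$ and $f_{N+v}$ are not erased. The integer vector $q_Ny'_N$ has first coordinate $q_N$ and an odd coordinate along $f_N$, so it is primitive. The vector $y'-y'_N$ has norm $\asymp1/q_{N+v}$ and first coordinate $0$, while $y'_N$ is bounded and has first coordinate $1$. This proves \eqref{line}.

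We use $d$ such sequences $(\alpha_{i,N})_N$. For the $i$-th one, the successive ratios $\alpha_{i,N+1}/\alpha_{i,N}$ will form copies of the word $\beta_{i,1},\dots,\beta_{i,m}$. Each copy is preceded by a \emph{gap}, which is a string of at least $m$ numbers from $[3,9]$. With $K_{i,0}=1$, we have $K_{i,v+1}\ge9K_{i,v}$ for $0\le v<m$. Since $m$ consecutive ratios meet at most one copy of the word, it follows that
\begin{equation}\label{ratio}
\alpha_{i,N+v}\le K_{i,v}\,\alpha_{i,N}\qquad(0\le v\le m).
\end{equation}

Every real number $\ge3^m$ is the product of a gap: take all its terms but one equal to $3$. We run through the admissible pairs $(e,k)$, each infinitely often. At each step we pick a number $\tau$ that is large compared with all the terms already defined. For every $h$ with $v_h\le m$, we append one gap and one word to the ratios of the sequence $i=h+d-k$. We choose the product of the gap so that, for some index $N_h$,
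\begin{equation}\label{sync}
\alpha_{i,N_h}=\tau/K_{i,v_h},\qquad\alpha_{i,N_h+v_h}=\tau.
\end{equation}
The pair $(d,d)$ extends all $d$ sequences, so they are all infinite.

Let $y^i$, $y^i_N$ and $B^i_{N,v}$ be the objects attached to the $i$-th sequence, placed in the $i$-th factor of $\R^n=(\R^{m+1})^d$. We set $A=\Span(y^1,\dots,y^d)$.

\subsection{Computation of the exponents}

\begin{proof}[Proof of Theorem~\ref{theo_lines}]
Fix an admissible pair $(e,k)$, and let $K$ be the right-hand side of \eqref{defK}.

\emph{Lower bound.} At a step devoted to $(e,k)$, let $B=\bigoplus_{h=1}^kB^{h+d-k}_{N_h,v_h}$, where $N_h$ is arbitrary if $v_h=m+1$. Then $\dim B=e$, and $H(B)$ is the product of the heights of the summands. By \eqref{line} and \eqref{sync}, $H(B)\asymp2^{\tau/K}$ and $\dist(y^{h+d-k},B)\ll2^{-\tau}$ for all $h$. By \eqref{minmax}, we obtain infinitely many $B$ with $\omega_k(A,B)\ll H(B)^{-K}$.

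\emph{Upper bound.} The numbers $K_{h+d-k,v_h}$ in \eqref{defK} are distinct terms of the list \eqref{list}, the earliest being $K_*=K_{u+1+d-k,v}$. Hence $K\ge\frac34K_*$. Each $K_{h+d-k,v_h-1}$ either equals $1$ or precedes $K_*$ in the list, so it is at most $K_*/4$. Thus
\begin{equation}\label{room}
K\ge3K_{h+d-k,v_h-1}\ge2K_{h+d-k,v_h-1}+1\qquad(1\le h\le k).
\end{equation}
Let $\varepsilon>0$ and let $H$ be large. We show that no $B\in\RR_n(e)$ satisfies both $H(B)\le H$ and $\omega_k(A,B)\le H^{-K-\varepsilon}$. This proves the irrationality of $A$ as well as the upper bound.

Suppose that $B$ does, and let $F\subset A$ attain the minimum in \eqref{minmax}. Express a basis of $F$ in terms of $y^1,\dots,y^d$, and let $J=\{j_1<\dots<j_k\}$ index a $k\times k$ minor of largest absolute value. By Cramer's rule, for each $j\in J$ the space $F$ contains a vector $y^j+\sum_{i\notin J}t_{ij}y^i$ with $|t_{ij}|\le1$. Let $p$ be the projection onto the factors indexed by $J$, and let $B'=p(B)$. Then
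\begin{equation}\label{proj}
\dim B'\le e,\qquad H(B')\le H,\qquad\dist(y^j,B')\ll H^{-K-\varepsilon}\quad(j\in J).
\end{equation}
For the height bound, complete a basis of $B\cap\ker p\cap\Z^n$, with exterior product $w_0$, to a basis of $B\cap\Z^n$ by vectors $z_1,\dots,z_s$. Then $w_0\wedge pz_1\wedge\dots\wedge pz_s$ is an orthogonal component of the Pl\"ucker vector of $B$, and its norm is $\|w_0\|\,\|pz_1\wedge\dots\wedge pz_s\|\ge H(B')$.

Fix $h$ and put $j=j_h$. As $j\le h+d-k$, we have $K_{j,\ell}\le K_{h+d-k,\ell}$ for $0\le\ell\le m$. Let $M_h$ be the largest index with $2^{\alpha_{j,M_h}}\le H^2$. For $M_h\le s<M_h+v_h$, this choice together with \eqref{ratio} and \eqref{room} gives
\[ 2^{\alpha_{j,s}-\alpha_{j,s+1}}\le2^{-2\alpha_{j,s+1}/3}\le H^{-4/3},\qquad 2^{\alpha_{j,s}}\le H^{2K_{j,v_h-1}}\le H^{K-1}. \]
Let $w'$ be the primitive Pl\"ucker vector of $B'$. The integer vector $2^{\lfloor\alpha_{j,s}\rfloor}y^j_s\wedge w'$ has norm
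\[ 2^{\lfloor\alpha_{j,s}\rfloor}H(B')\dist(y^j_s,B')\ll2^{\alpha_{j,s}}H\big(2^{-\alpha_{j,s+1}}+H^{-K-\varepsilon}\big)\le H^{-1/3}+H^{-\varepsilon}. \]
It is therefore zero, and $y^j_s\in B'$. Comparing dimensions, we get $B'=\bigoplus_hB^{j_h}_{M_h,v_h}$.

For each $h$ with $v_h\le m$, relations \eqref{line}, \eqref{ratio} and \eqref{proj} now give
\[ H\big(B^{j_h}_{M_h,v_h}\big)^{-K_{h+d-k,v_h}}\ll\dist\big(y^{j_h},B^{j_h}_{M_h,v_h}\big)=\dist(y^{j_h},B')\ll H^{-K-\varepsilon}. \]
So this summand has height $\gg H^{(K+\varepsilon)/K_{h+d-k,v_h}}$. Multiplying over $h$, we find $H\ge H(B')\gg H^{(K+\varepsilon)/K}$, which is false for large $H$.
\end{proof}

\begin{req}\label{req_hyp}
Let us check that Theorem~\ref{theo_lines} contains \cite[Theorem 1.8]{Guillot}. The conclusions agree, because $v_h\le m$ exactly when $h>\max(0,e-mk)$. Put $b_i=\min_\ell\beta_{i,\ell}$ and $b'_i=\max_\ell\beta_{i,\ell}$. The hypotheses made there include, for some $1<\kappa<\rho=(1+1/m)^{1/d}$, the inequalities
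\[ b_1>(3d)^{\kappa/(\kappa-1)},\qquad (b'_i)^\kappa<b_{i+1}\le b'_{i+1}<b_i^{\rho}\quad(1\le i<d). \]
Since $\kappa<2$, all the $\beta_{i,\ell}$ exceed $9$. If $d=1$, the successive ratios in \eqref{list} are then at least $9$. If $d\ge2$, we have $K_{i,v}^\kappa\le K_{i+1,v}$ for $i<d$, and $K_{d,v}^\kappa\le b_1^{v\rho^d}\le b_1^{v+1}\le K_{1,v+1}$ for $v<m$. So the successive ratios in \eqref{list} are at least $b_1^{\kappa-1}>3d>4$.
\end{req}

\bigskip
\noindent Keywords: Diophantine approximation, rational subspaces, joint spectrum.

\noindent MSC: Primary 11J13, Secondary 11J25.

\end{document}
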